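\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bD{{\mathbb D}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cH{{\mathcal H}}
\newcommand\cI{{\mathcal I}}
\newcommand\Normal{{\mathcal N}}
\newcommand\one{{\bf 1}}
\newcommand\bx{{\bf x}}
\newcommand\eps{\varepsilon}
\newcommand\bra[1]{\langle #1 \rangle}
\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\Gam}{Gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The Jacobi matrices of Dirichlet processes and beta ensembles at high temperature with general potentials}
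\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the regime $\beta N\to 2c$, the spectral measure of the tridiagonal model of a beta ensemble tends to a Dirichlet process. Nakano, Trinh and Trinh found the Jacobi matrix of this process in the three classical cases and asked for the law of its entries under a general potential. We consider a Dirichlet process with any positive base density $\rho$ satisfying two integrability conditions, and prove a dichotomy. If $\int_0^1\|\sqrt{\rho(\cdot+s)}-\sqrt\rho\|_2^2\,ds/s$ is finite, the entries obey an explicit Gibbs equation. If it is infinite, the two measures which that equation would relate are mutually singular. For every confining polynomial potential, the equation has a unique solution, which is a Markov chain; the Gaussian theorem is the case of degree two. We also find the law of the spectral measure of the doubly infinite Gaussian matrix.
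\end{abstract}

\section{Introduction}

A beta ensemble with potential $W$ consists of $N$ real points with joint density proportional to $\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_i e^{-W(\lambda_i)}$. It is said to be at high temperature when $\beta N\to2c\in(0,\infty)$. Suppose that $W$ is continuous and that $W(x)/\log(1+x^2)\to\infty$ as $|x|\to\infty$. Then the empirical distribution has a limit whose density $\rho_c$ is continuous and solves
\begin{equation}\label{equilibrium}
	\rho_c(x)=\frac1{Z_c}\exp\Big(-W(x)+2c\int\log|x-y|\,\rho_c(y)\,dy\Big),\quad x\in\R,
\end{equation}
with a constant $Z_c$ (see \cite{NT} and \cite[Section 5]{NTT}).

These ensembles have tridiagonal models \cite{DE,KRV}. Nakano, Trinh and Trinh \cite{NTT} proved that the spectral measures of the models converge in distribution to the Dirichlet process $\DP(\rho_c,c)$. Here $P\sim\DP(\rho,c)$ means that $(P(A_i))_i$ is Dirichlet distributed with parameters $(c\rho(A_i))_i$ for each finite Borel partition $(A_i)_i$ of $\R$ \cite{Ferguson}.

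To describe their result in the Gaussian case, consider a Jacobi matrix
\[
	J=\begin{pmatrix}a_1&b_1\\ b_1&a_2&b_2\\ &\ddots&\ddots&\ddots\end{pmatrix},\quad a_k\in\R,\ b_k>0.
\]
If only one probability measure has the moments $J^k(1,1)$, $k\ge0$, it is called the spectral measure of $J$. Let $H_c$ be the matrix with independent entries $a_k\sim\Normal(0,1)$ and $b_k^2\sim\Gam(c)$, where gamma distributions have scale one. Theorem 1.2 of \cite{NTT} says that the spectral measure of $H_c$ is $\DP(\rho_c,c)$, where $\rho_c$ corresponds to $W(x)=x^2/2$. There are Laguerre and Jacobi versions, and all three rest on models built from independent variables. For other potentials, the law of the Jacobi matrix of $\DP(\rho_c,c)$ is left open in \cite[Remark 5.2]{NTT}.

We study this question without requiring the base distribution to come from a beta ensemble. Throughout, $c>0$ and $\rho\colon\R\to(0,\infty)$ is a Borel probability density with
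\begin{equation}\label{assumption}
	\int|x|\rho(x)\,dx<\infty,\qquad \rho\in L^p(\R)\ \text{ for some }p>1.
\end{equation}
Guided by \eqref{equilibrium}, we attach to $(\rho,c)$ the potential
\[
	V=2cU-\log\rho,\qquad\text{where }U(x)=\int\log|x-y|\,\rho(y)\,dy .
\]
Write $\bra{P,f}=\int f\,dP$. For $P\sim\DP(\rho,c)$, the integral $\bra{P,|f|}$ is almost surely finite whenever $\bra{\rho,\log(1+|f|)}<\infty$ \cite{FT}. Taking $f(x)=e^{|x|}$ shows that $P$ is determined by its moments. Since $P$ has infinitely many atoms, it is the spectral measure of a unique Jacobi matrix. Let $\Pi$ be the law of that matrix.

Denote by $J^{(k)}$ the matrix $J$ without its first $k$ rows and columns. We need to give a meaning to $\tr V(J)-\tr V(J^{(1)})$. Let $G_P(z)=\int(z-x)^{-1}P(dx)$. The relation
\begin{equation}\label{stripping}
	1/G_P(z)=z-a-G_\sigma(z)
\end{equation}
is a bijection between probability measures $P$ of finite variance and pairs consisting of a real number $a$ and a finite measure $\sigma$ \cite[Proposition 2.2]{Maassen}. The mean of $P$ is $a$ and its variance is $\sigma(\R)$. If $P$ is the spectral measure of $J$, then $a=a_1$ and $\sigma/b_1^2$ is the spectral measure of $J^{(1)}$. Put
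\begin{equation}\label{Teps}
	T_\eps f(P)=\bra{P,f}+\iint_{|\lambda-\mu|>\eps}\frac{f(\lambda)-f(\mu)}{(\lambda-\mu)^2}\,P(d\lambda)\,\sigma(d\mu).
\end{equation}
We regard functions of $P$ also as functions of $J$. For a finite matrix and small $\eps$, \eqref{Teps} equals $\tr f(J)-\tr f(J^{(1)})$ (see Section~\ref{sect:models}). Finally, let
\[
	\cI(\rho)=\int_0^1\int_\R\Big(\sqrt{\rho(y+s)}-\sqrt{\rho(y)}\Big)^2dy\,\frac{ds}s .
\]

\begin{theorem}\label{thm:main}
Let $c>0$, and let $\rho$ be a positive density satisfying \eqref{assumption}.
\begin{itemize}
\item[\rm(i)] If $\cI(\rho)<\infty$, the measures $\Pi(dJ)$ and $da_1\,db_1\,\Pi(dJ^{(1)})$ are equivalent. The limit $TV=\lim_{\eps\to0}T_\eps V$ exists in $\Pi$-probability, and
\begin{equation}\label{Gibbs}
	\Pi(dJ)=2c\,b_1^{2c-1}e^{-TV(J)}\,da_1\,db_1\,\Pi(dJ^{(1)}).
\end{equation}
Hence, for every $n$, the entries $(a_1,b_1,\dots,a_n,b_n)$ have the joint density
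\begin{equation}\label{joint}
	(2c)^n\prod_{k=1}^nb_k^{2c-1}\int\exp\Big(-\sum_{k=0}^{n-1}TV(J^{(k)})\Big)\,\Pi(dJ^{(n)}).
\end{equation}
\item[\rm(ii)] If $\cI(\rho)=\infty$, the measures $\Pi(dJ)$ and $da_1\,db_1\,\Pi(dJ^{(1)})$ are mutually singular.
\end{itemize}
\end{theorem}

The theorem applies to every density \eqref{equilibrium}, with $V=W+\log Z_c$. Case (i) holds, for instance, when $W$ is locally H\"older continuous with a fixed exponent and polynomially growing constants. Case (ii) occurs for some continuous $W$ (Example~\ref{ex:rough}). For $W(x)=x^2/2$ we have $TV=a_1^2/2+b_1^2+\log Z_c$, and \eqref{Gibbs} says precisely that $\Pi$ is the law of $H_c$.

For polynomial potentials, the matrix can be constructed without reference to the Dirichlet process. Let $W$ have degree $2d\ge2$ and a positive leading coefficient, and write $\bx_k=(a_k,b_k)$. For a finite Jacobi matrix of size greater than $d$, the difference $\tr W(J)-\tr W(J^{(1)})$ is a sum over closed paths of length at most $2d$ through the first site. It is therefore a polynomial $\cH(\bx_1,\dots,\bx_d)$. For example, $W(x)=x^4/4$ gives
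\[
	\cH=\tfrac14a_1^4+b_1^2(a_1^2+a_1a_2+a_2^2)+\tfrac12b_1^4+b_1^2b_2^2 .
\]

\begin{theorem}\label{thm:poly}
For such $W$ and any $c>0$, there is exactly one pair consisting of a constant $\kappa>0$ and a probability density $q$ on $(\R\times(0,\infty))^d$ with
\begin{equation}\label{eigen}
	q(\bx_1,\dots,\bx_d)=\kappa\,b_1^{2c-1}e^{-\cH(\bx_1,\dots,\bx_d)}\int q(\bx_2,\dots,\bx_{d+1})\,d\bx_{d+1}\quad\text{a.e.},
\end{equation}
and $\kappa=2c/Z_c$. Let $(\bx_1,\dots,\bx_d)$ have density $q$. For $k\ge1$, given the past, let $\bx_{k+d}$ have density proportional to $q(\bx_{k+1},\dots,\bx_{k+d-1},\cdot)$. Then the spectral measure of the Jacobi matrix with entries $(\bx_k)_{k\ge1}$ is $\DP(\rho_c,c)$.
\end{theorem}

In Theorem~\ref{thm:main} the scaling parameter can be changed while $\rho$ is kept fixed. This gives a new result in the Gaussian case itself. Let $\hat H_c$ be the matrix on $\ell^2(\Z)$ with independent entries $a_k\sim\Normal(0,1)$ and $b_k^2\sim\Gam(c)$, $k\in\Z$. It is the Lax matrix of the Toda lattice in thermal equilibrium \cite{Spohn}.

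\begin{theorem}\label{thm:line}
Let $\rho_c$ correspond to $W(x)=x^2/2$. The law of the spectral measure of $\hat H_c$ at the site $0$ has the density
\[
	P\longmapsto\frac{\Gamma(c+1)}{\Gamma(2c+1)}\exp\Big(-2c\int\log|G_P(x+i0)|\,\rho_c(x)\,dx\Big)
\]
with respect to $\DP(\rho_c,2c)$.
\end{theorem}

Besides \cite{NTT}, the closest works are the following. The laws of $a_1$ and $b_1^2$, that is, of the mean and the variance of a Dirichlet process, were studied in \cite{CR,CM}. For polynomial potentials, the finite range structure of the tridiagonal model is used in \cite{KRV}. Transfer operators and the link between Toda Gibbs ensembles and high temperature beta ensembles are due to Spohn \cite{Spohn}; see also \cite{GM,MM}. Those results concern the empirical distribution, and they suggest the Markov structure in Theorem~\ref{thm:poly}. Large deviations of a rescaled Gaussian spectral measure were recently obtained in \cite{GN}. The quasi-invariance theorems for gamma and Dirichlet processes in \cite{TVY,RYZ} concern maps that change the weights and keep the atoms, whereas \eqref{stripping} moves every atom. The condition $\cI(\rho)<\infty$ is an analogue of Kakutani's criterion \cite{Kakutani} for this map.

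The idea of the proof of Theorem~\ref{thm:main} is to compare two random measures with $N$ atoms. In one of them the atoms of $P$ are i.i.d., and in the other the atoms of $\sigma$ are. Section~\ref{sect:models} computes their likelihood ratio, which contains the product $\prod_i\rho(\lambda_i)/\prod_j\rho(\mu_j)$ over the two sets of atoms. Section~\ref{sect:zeros} pairs these sets by a doubly stochastic matrix and finds exact one-point and two-point formulas for the pairs. The distances $|s|$ within pairs have intensity close to $c\,ds/s$ near zero, which explains the form of $\cI(\rho)$. The limit $N\to\infty$ is taken in Section~\ref{sect:proof}, and Theorems~\ref{thm:poly} and \ref{thm:line} are deduced in Section~\ref{sect:beta}.

\section{Dirichlet processes and two finite models}\label{sect:models}

Let $P=\sum_{i=1}^Nw_i\delta_{\lambda_i}$ have $N$ atoms. Then $\sigma=\sum_{j=1}^{N-1}w'_j\delta_{\mu_j}$, where the $\mu_j$ strictly interlace the $\lambda_i$, and
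\begin{equation}\label{product}
	G_P(z)=\prod_j(z-\mu_j)\Big/\prod_i(z-\lambda_i),\qquad a=\sum_i\lambda_i-\sum_j\mu_j .
\end{equation}
The $\lambda_i$ and the $\mu_j$ are the eigenvalues of $J$ and $J^{(1)}$. We add the point $\infty$ to the $\mu_j$ and define an $N\times N$ matrix by
\[
	M(\lambda_i,\mu_j)=\frac{w_iw'_j}{(\lambda_i-\mu_j)^2},\qquad M(\lambda_i,\infty)=w_i .
\]
The residue identities $w_i(1/G_P)'(\lambda_i)=1$ and $-w'_jG_P'(\mu_j)=1$ say that $M$ is doubly stochastic. We set $f(\infty)=0$ for every function $f$ on $\R$. For small $\eps$, the quantity \eqref{Teps} then equals
\begin{equation}\label{Tfinite}
	Tf(P):=\sum_{\lambda,\mu}M(\lambda,\mu)\big(f(\lambda)-f(\mu)\big)=\sum_if(\lambda_i)-\sum_jf(\mu_j).
\end{equation}
In particular, by \eqref{product},
\begin{equation}\label{TU}
	TU(P)=-\bra{\rho,\log|G_P|}.
\end{equation}

Now let $N\ge\max(c,6)$ and $\theta=c/N$. Take independent variables $y_j\sim\rho$, $u_j\sim\Gam(\theta)$ and $a_0\sim\Normal(0,1)$. For $\iota\in\{0,1\}$, Model $\iota$ is given by
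\[
	n=N-\iota,\qquad\tau=\sum_{j=1}^nu_j\delta_{y_j},\qquad h(z)=\iota(z-a_0)-\sum_{j=1}^n\frac{u_j}{z-y_j}.
\]
In Model 0 we put $P_N=\tau/\tau(\R)$ and denote its law by $\bD_N$. In Model 1 we define $P_N$ by $G_{P_N}=1/h$ and denote its law by $\bQ_N$. In both models, $\sigma_N$ is the measure attached to $P_N$ by \eqref{stripping}.

The limit of $\bD_N$ is $\bD=\DP(\rho,c)$. The limit of $\bQ_N$ is the law $\bQ$ under which $a\sim\Normal(0,1)$, $\sigma(\R)\sim\Gam(c)$ and $\sigma/\sigma(\R)\sim\DP(\rho,c)$ are independent. Equivalently, $\sigma$ is a gamma process with shape measure $c\rho$, independent of $a$ \cite{Ferguson}. Lemma~\ref{lem:coupling} makes these limits precise and shows that $\sigma_N(\R)$ is tight. In terms of Jacobi matrices, $\bD$ is $\Pi$ and $\bQ$ is
\begin{equation}\label{QJ}
	\frac{2}{\sqrt{2\pi}\,\Gamma(c)}\,b_1^{2c-1}e^{-a_1^2/2-b_1^2}\,da_1\,db_1\,\Pi(dJ^{(1)}).
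\end{equation}
Thus Theorem~\ref{thm:main} is a comparison of $\bD$ with $\bQ$. We start with finite $N$, using the change of variables behind the Dixon--Anderson integral \cite{Anderson}.

\begin{lemma}\label{lem:ratio}
Put $\Theta_N=\theta\log(\prod_iw_i/\prod_jw'_j)$. Then $\bD_N=R_N\bQ_N$, where
\[
	R_N=\frac{\sqrt{2\pi}\,\Gamma(c+1)}{\Gamma(1+\theta)}\exp\Big(\frac{a^2}2+\sigma(\R)+T(\log\rho)+\Theta_N\Big).
\]
\end{lemma}

\begin{proof}
Order the atoms. Each of $(\lambda,w)$, $(a,\mu,w')$ and $(\lambda,\mu)$ is a system of coordinates on the probability measures with $N$ atoms. In the last system, \eqref{product} gives
\[
	-\frac{\partial\log w_i}{\partial\mu_j}=\frac{\partial\log w'_j}{\partial\lambda_i}=\frac1{\lambda_i-\mu_j},\qquad\frac{\partial a}{\partial\lambda_i}=1 .
\]
Consider the map $\mu\mapsto(\log(w_i/w_N))_{i<N}$ at fixed $\lambda$ and the map $\lambda\mapsto((\log w'_j)_j,a)$ at fixed $\mu$. Up to sign, both Jacobians equal the determinant with rows $((\lambda_i-\mu_1)^{-1},\dots,(\lambda_i-\mu_{N-1})^{-1},1)$. Hence
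\[
	d\lambda\,\frac{dw_1\cdots dw_{N-1}}{w_1\cdots w_N}=da\,d\mu\prod_j\frac{dw'_j}{w'_j}.
\]
With respect to this measure, $\bD_N$ and $\bQ_N$ have the densities
\[
	\frac{N!\,\Gamma(c)}{\Gamma(\theta)^N}\prod_i\rho(\lambda_i)w_i^\theta
	\quad\text{and}\quad
	\frac{(N-1)!}{\Gamma(\theta)^{N-1}}\frac{e^{-a^2/2}}{\sqrt{2\pi}}\prod_j\rho(\mu_j)(w'_j)^\theta e^{-w'_j}.
\]
Their quotient is $R_N$, since $N/\Gamma(\theta)=c/\Gamma(1+\theta)$.
\end{proof}

\section{Zeros and poles in the finite models}\label{sect:zeros}

We treat the two models together. Let $x$ run over the zeros and $y$ over the poles of $h$ in $\R\cup\{\infty\}$. Thus $(x,y)=(\lambda,\mu)$ in Model 1 and $(x,y)=(\mu,\lambda)$ in Model 0. We write $M(x,y)$ for the corresponding entry of $M$. In both models, for finite $x$,
\begin{equation}\label{M}
	M(x,y_j)=\frac{u_j}{(x-y_j)^2h'(x)} .
\end{equation}
A pair $(x,y)$ is \emph{short} if both points are finite and $|x-y|\le1$, and \emph{long} otherwise. The total $M$-mass of the long pairs is at most $1+\sigma_N(\R)$. Let $h_j$, also written $h_{y_j}$, be $h$ with its $j$th term deleted, and let $h_{12}$ be $h$ with the first two deleted.

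The positive constants $C$ and $\gamma$ depend only on $(\rho,c)$ and may change from line to line. The notation $O_\Prob(t)$ stands for $t$ times a tight family of random variables. We note two consequences of \eqref{assumption}. If $\omega$ is the standard Cauchy distribution, then
\begin{equation}\label{rho}
	\sup_t\int\frac{\rho(y)\,dy}{|t-y|^{\gamma}}\le C,\qquad \int\one_A(y+s)\rho(y)\,dy\le C\omega(A)^\gamma\quad(|s|\le1).
\end{equation}
The first is H\"older's inequality. For the second, splitting at $|y|=R\ge1$ gives the bound $C/R+C(R^2\omega(A))^{1-1/p}$, and we take $R=\omega(A)^{-1/4}$.

As in localization theory \cite{AM}, we work with fractional moments. Call a family of random variables $\xi$ \emph{moderate} if $\Ex|\xi|^\gamma\le C$, uniformly in $N$ and all other parameters. Sums, products and positive powers of moderate variables are moderate, and $\Ex\min(1,r|\xi|)\le Cr^\gamma$. If $\xi$ and $1/\xi$ are moderate, then $\log|\xi|$ has a uniformly bounded exponential moment.

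\begin{lemma}\label{lem:moderate}
Let $h_*$ be $h$ with at most two specified terms deleted. Let $t=y+s$ and $t'=y'+s'$, where $s,s'\in[-1,1]$ are constants, and $(y,y')$ is independent of $h_*$ with both marginals equal to $\rho$. Then
\[
	h_*(t),\qquad h_*'(t),\qquad\frac{h_*(t)-h_*(t')}{t-t'},\qquad\frac1{h_*(t)}
\]
are moderate. So is $1/\tilde h(t)$, if $\tilde h(z)=h_*(z)-v/(z-y_0)$ with $v\ge0$, $y_0\in\R$, and $(h_*,v,y_0)$ is independent of $y$.
\end{lemma}

\begin{proof}
We have $N\Ex u_1^\gamma=N\Gamma(\theta+\gamma)/\Gamma(\theta)\le C$. The first two claims follow from this, \eqref{rho} and the subadditivity of $r\mapsto r^\gamma$. By the Cauchy--Schwarz inequality, the difference quotient is at most $(h_*'(t)h_*'(t'))^{1/2}$ in absolute value.

It remains to treat $\tilde h$, which includes $h_*$. This function is real on $\R$ and maps the upper half-plane into itself. The Poisson formula gives $\bra{\omega,e^{ir\tilde h}}=e^{ir\tilde h(i)}$ for $r>0$. So under $\omega$, the function $\tilde h$ has a Cauchy law with scale $\im\tilde h(i)\ge\im h_*(i)$ (cf.\ \cite{Letac}). By \eqref{rho},
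\[
	\Prob(|\tilde h(t)|<\eta)\le C\eta^\gamma\,\Ex(\im h_*(i))^{-\gamma}.
\]
Let $u_*$ be the sum of the remaining weights. It has a gamma law with shape in $[c/2,c]$. Since $\im h_*(i)\ge\sum u_j/(1+y_j^2)$, Jensen's inequality bounds the last expectation by $\Ex u_*^{-\gamma}\,\Ex(1+y_1^2)^\gamma$. This is bounded for small $\gamma$.
\end{proof}

Put $g(u)=u^\theta e^{-u}$ for $u>0$ and $g(u)=0$ otherwise. Since $\theta\le1$ and $ug'(u)$ is bounded,
\begin{equation}\label{g}
	0\le g\le1,\qquad|g(u')-g(u)|\le C|u'/u-1|\quad(u\ne0).
\end{equation}
For a Borel function $\Phi$ on $[-1,1]\times\R$, let
\[
	S(\Phi)=\sum_{\rm short}M(x,y)\Phi(x-y,y),\qquad\|\Phi\|=\int_{-1}^1\int|\Phi(s,y)|\rho(y)\,dy\,\frac{ds}{|s|}.
\]
The next two lemmas are formulas of Kac--Rice type.

\begin{lemma}\label{lem:one}
Let $c_N=n/\Gamma(\theta)$, so that $c_N\to c$. For measurable $F\ge0$,
\[
	\Ex\sum_{x,y\ \rm finite}M(x,y)F(x-y,y,h_y)=c_N\int_\R\Ex\big[F(s,y_1,h_1)\,g(sh_1(y_1+s))\big]\frac{ds}{|s|}.
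\]
In particular, $\Ex S(|\Phi|)\le C\|\Phi\|$.
\end{lemma}

\begin{proof}
By symmetry it suffices to take $y=y_1$ and multiply by $n$. Condition on $(y_1,h_1)$. The point $x=y_1+s$ is a zero of $h$ exactly when $u_1=sh_1(x)$. Along this relation, $du_1/ds=h_1(x)+sh_1'(x)=sh'(x)$. The density of $u_1$ is $g(u_1)/(\Gamma(\theta)u_1)$. Multiplying it by \eqref{M} and by $|s|h'(x)$ gives $g(u_1)/(\Gamma(\theta)|s|)$. The claim follows from the change of variables formula with multiplicities.
\end{proof}

For $s_1,s_2\ne0$, put $x_k=y_k+s_k$ and define
\begin{gather*}
	\chi=\frac{s_1s_2}{(x_1-y_2)(x_2-y_1)},\qquad K=\sgn(1-\chi)\,g(v_1)g(v_2),\\
	v_1=\frac{s_1}{1-\chi}\Big(h_{12}(x_1)-\frac{s_2h_{12}(x_2)}{x_1-y_2}\Big),\qquad
	v_2=\frac{s_2}{1-\chi}\Big(h_{12}(x_2)-\frac{s_1h_{12}(x_1)}{x_2-y_1}\Big).
\end{gather*}

\begin{lemma}\label{lem:two}
Let $c_N'=n(n-1)/\Gamma(\theta)^2$, so that $c_N'\to c^2$. If $\Phi$ is bounded and vanishes for $s$ near $0$, then
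\[
	\Ex S(\Phi)^2\le C\|\Phi^2\|+c_N'\int_{-1}^1\int_{-1}^1\Ex\big[K\,\Phi(s_1,y_1)\Phi(s_2,y_2)\big]\frac{ds_1\,ds_2}{|s_1s_2|}.
\]
\end{lemma}

\begin{proof}
Extend $\Phi$ by zero to $|s|>1$. Define matrices indexed by the finite zeros and poles by
\[
	\mathsf O_{xy}=\sgn(x-y)\sqrt{M(x,y)},\qquad\mathsf B_{xy}=\mathsf O_{xy}\Phi(x-y,y).
\]
Expanding $h'(x)$, and the identity $(h(x)-h(x'))/(x-x')=0$ for distinct zeros, gives $\mathsf O\mathsf O^\top=I-\iota\,\mathsf e\mathsf e^\top$ with $\mathsf e_x=h'(x)^{-1/2}$. So $\mathsf O$ is a contraction, a fact familiar from rank one perturbations \cite{LT}. Put $\mathsf A=\mathsf O^\top\mathsf B$. Then
\[
	\tr\mathsf A=S(\Phi),\qquad\tr\mathsf A^2\le\|\mathsf A\|_{\rm HS}^2\le\|\mathsf B\|_{\rm HS}^2=S(\Phi^2).
\]
Therefore
\begin{equation}\label{square}
	S(\Phi)^2-S(\Phi^2)\le(\tr\mathsf A)^2-\tr\mathsf A^2=\sum(1-\chi)M_1M_2\Phi_1\Phi_2 .
\end{equation}
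The sum is over two zero-pole pairs, the subscripts indicate evaluation at the first or second pair, and $\chi$ is formed from these pairs. If the zeros or the poles coincide, then $\chi=1$ and the term vanishes.

By symmetry we may take the poles to be $y_1,y_2$ and multiply by $n(n-1)$. Condition on $(y_1,y_2,h_{12})$. Let $\mathsf C=((x_k-y_l)^{-1})_{k,l=1,2}$, whose determinant is $(1-\chi)/(s_1s_2)$. Distinct points $x_1,x_2$ are zeros of $h$ exactly when
\[
	\mathsf C(u_1,u_2)^\top=(h_{12}(x_1),h_{12}(x_2))^\top,
\]
that is, when $(u_1,u_2)=(v_1,v_2)$. Differentiating gives $\mathsf C\,du=\operatorname{diag}(h'(x_1),h'(x_2))\,dx$. So the Jacobian is $h'(x_1)h'(x_2)|s_1s_2|/|1-\chi|$. Its product with $(1-\chi)M_1M_2$ and with the density of $(u_1,u_2)$ equals $K/(\Gamma(\theta)^2|s_1s_2|)$. This is integrable against $|\Phi_1\Phi_2|$. Now take expectations in \eqref{square} and apply Lemma~\ref{lem:one} to $S(\Phi^2)$.
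\end{proof}

The kernel $K$ depends only weakly on the exact position of the shorter pair.

\begin{lemma}\label{lem:kernel}
Let $r=|s_2|\le|s_1|\le1$. Put $v=s_1h_{12}(x_1)$ and $\tilde h(z)=h_{12}(z)-\max(v,0)/(z-y_1)$. Suppose that $t\sim\rho$, that $|t-y_2|\le\sqrt r$, and that $(t,y_2)$ is independent of $(h_{12},y_1)$. Then
\[
	\Ex\big|K-g(v)\,g(s_2\tilde h(t))\big|\le Cr^\gamma .
\]
\end{lemma}

\begin{proof}
By \eqref{rho}, the reciprocals of $x_1-y_2$, $x_2-y_1$ and $t-y_1$ are moderate. Hence so is $\chi/r$. We have
\[
	(1-\chi)\frac{v_1}v=1-\frac{s_2h_{12}(x_2)}{(x_1-y_2)h_{12}(x_1)},
\]
and, on the event $\{v>0\}$,
\[
	(1-\chi)\frac{v_2}{s_2\tilde h(t)}=1+\frac{\tilde h(x_2)-\tilde h(t)}{\tilde h(t)} .
\]
Since $|x_2-t|\le2\sqrt r$, Lemma~\ref{lem:moderate} shows that each right hand side differs from $1$ by $\sqrt r$ times a moderate variable. So there is a moderate $\xi\ge0$ such that these two differences and $|\chi|$ are at most $\sqrt r\,\xi$.

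Suppose that $\sqrt r\,\xi\le1/2$. Then $\sgn(1-\chi)=1$. If $v<0$, then $v_1<0$ and both terms in the statement vanish. If $v>0$, they differ by at most $C\sqrt r\,\xi$, by \eqref{g}. In all cases the difference is at most $C\min(1,\sqrt r\,\xi)$.
\end{proof}

For each $s\ne0$, cut $\R$ into cells at the points of $\sqrt{|s|}\,\Z$. Let $\bar\Phi(s,y)$ be the $\rho$-average of $\Phi(s,\cdot)$ over the cell containing $y$.

\begin{lemma}\label{lem:centered}
If $|\Phi|\le1$ and $\Phi$ vanishes for $|s|>\eps$, where $\eps\le1$, then
\[
	\Ex S(\Phi-\bar\Phi)^2\le C\|\Phi^2\|+C\eps^\gamma .
\]
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $\Phi$ vanishes for $s$ near $0$. Put $\Psi=\Phi-\bar\Phi$, so that $\|\Psi^2\|\le\|\Phi^2\|$. In Lemma~\ref{lem:kernel}, draw $t$ from $\rho$ conditioned on the cell of $y_2$. Given $(t,y_1,h_{12})$, the variable $\Psi(s_2,y_2)$ has mean zero. Using also the symmetry of $K$, we get
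\[
	\big|\Ex[K\,\Psi(s_1,y_1)\Psi(s_2,y_2)]\big|\le C\min(|s_1|,|s_2|)^\gamma .
\]
Insert this in Lemma~\ref{lem:two} and integrate over $[-\eps,\eps]^2$.
\end{proof}

Next we show that $M$ is close to a permutation matrix.

\begin{lemma}\label{lem:permutation}
Uniformly in $N$ and in Borel $F\ge0$,
\[
	\sum_{x,y}M(x,y)\big(1-M(x,y)\big)F(y)=O_\Prob(\|F\|_{L^2(\rho)}).
\]
\end{lemma}

\begin{proof}
For a short pair with $s=x-y$, \eqref{M} and $u_j=sh_j(x)$ give
\[
	1-M=h_y'(x)/h'(x)\le\min\big(1,|s|\,h_y'(x)/|h_y(x)|\big).
\]
By Lemmas~\ref{lem:moderate} and \ref{lem:one} and the Cauchy--Schwarz inequality, the short pairs contribute at most $C\|F\|_{L^2(\rho)}\int_0^1r^{\gamma-1}dr$ in expectation. The long pairs contribute at most $(1+\sigma_N(\R))\bra{P_N,F}$ in Model 0 and at most $\bra{\sigma_N,F}$ in Model 1. In each case the bracket has expectation at most $C\bra{\rho,F}$.
\end{proof}

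The last lemma of this section explains why $U$ appears in the potential.

\begin{lemma}\label{lem:weights}
In both models, $\Theta_N+2c\,TU(P_N)\to0$ in probability.
\end{lemma}

\begin{proof}
Put $\zeta_x=1/h'(x)$ for finite zeros and $\tau_{y_j}=u_j$. At infinity, put $\zeta_\infty=1/\tau(\R)$ in Model 0 and $\tau_\infty=1$ in Model 1. Let $\Lambda(h)=\bra{\rho,\log|h|}$ and
\[
	\Sigma=\sum_x\log\zeta_x-\sum_y\log\tau_y=\sum_{x,y}M(x,y)\log(\zeta_x/\tau_y).
\]
By \eqref{TU}, the quantity in the statement is $\theta\Sigma+2c\Lambda(h)$ in Model 1. In Model 0 it is the negative of this expression, because the terms containing $\log\tau(\R)$ cancel. So we must show that $\theta\Sigma+2c\Lambda(h)\to0$.

For long pairs, $M\le\zeta_x\tau_y$. The sums $\sum_x\zeta_x$ and $\sum_y\tau_y$ are tight, and a probability vector of length $N$ has entropy at most $\log N$. Hence the long pairs contribute $O_\Prob(\log N)$ to $\Sigma$. For short pairs, \eqref{M} gives
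\[
	\log(\zeta_x/\tau_y)=\log M-2\log|h_y(x)/h_y(y)|-2\log|h_y(y)| .
\]
We sum the three terms against $M$.

Since $M|\log M|\le4\log N\,(M(1-M)+N^{-2})$, the first term gives $O_\Prob(\log N)$ by Lemma~\ref{lem:permutation}. Next, by Lemma~\ref{lem:moderate}, there is a moderate $\xi\ge0$ with
\[
	\big|\log|h_1(y_1+s)/h_1(y_1)|\big|\le\log(1+|s|\xi)\le\gamma^{-1}|s|^\gamma\xi^\gamma .
\]
So the second term gives $O_\Prob(1)$ by Lemma~\ref{lem:one}. Finally, $\max_j|\log|h_j(y_j)||=O_\Prob(\log N)$ by the exponential moment bound. In the third term we may thus include the long pairs with finite $y$ at the cost $O_\Prob(\log N)$. Altogether,
\[
	\Sigma=-2\sum_{j=1}^n\log|h_j(y_j)|+O_\Prob(\log N).
\]

The variables $\eta_j=\log|h_j(y_j)|-\Lambda(h)$ are exchangeable and bounded in $L^2$. Replacing $h_1,h_2,h$ by $h_{12}$ changes $\eta_1$ and $\eta_2$ by $o(1)$ in $L^2$. Indeed, $u_1,u_2\to0$ in probability, so at an independent point with law $\rho$ the ratios of these functions tend to $1$ in probability, while their logarithms are bounded in $L^4$. After the replacement, $\eta_1$ and $\eta_2$ are independent and centered given $h_{12}$. Thus $\Ex\eta_1\eta_2\to0$, and $n^{-1}\sum_j\eta_j\to0$ in $L^2$. As $n\theta\to c$, the lemma follows.
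\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

In each model we couple $P_N$ with its limit $P$ as in Lemma~\ref{lem:coupling}. For a Borel function $f\colon\R\to\R$, put
\[
	X_f(s,y)=\tanh\frac{f(y+s)-f(y)}2 .
\]
Call $f$ \emph{admissible} if $f\in L^2(\rho)$ and $\|X_f^2\|+\|\bar X_f\|<\infty$. The second condition holds whenever $\|X_f\|<\infty$.

\begin{proposition}\label{prop:trace}
Let $f$ be admissible. In both models, the integrals defining $T_\eps f(P)$ converge absolutely, almost surely. The limit $Tf(P)=\lim_{\eps\to0}T_\eps f(P)$ exists in probability, and $Tf(P_N)\to Tf(P)$ in probability.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(x,y)=f(x)-f(y)$. We say that a family $\xi_{N,L}$ is negligible as $L\to\infty$ if $\lim_L\limsup_N\Prob(|\xi_{N,L}|>\eta)=0$ for all $\eta>0$, and similarly as $\eps\to0$.

\emph{Step 1. The sum $B_L=\sum_{x,y}M|\Delta|\one_{|\Delta|>L}$ is negligible as $L\to\infty$.}
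First consider $B_L'=\sum_{x,y}M\one_{|\Delta|>L/2}$. For $L\ge1$, the indicator is at most $CX_f^2$ on short pairs. So their contribution is negligible, by Lemma~\ref{lem:one} and dominated convergence. By Lemma~\ref{lem:Borel}, the contribution of the long pairs converges as $N\to\infty$ to the corresponding integral for $P$. That integral tends to $0$ as $L\to\infty$. Thus $B_L'$ is negligible.

Suppose that $B_L'\le1/2$. For every zero $x$, the poles $y'$ with $|\Delta(x,y')|\le L/2$ then carry at least half of the mass of $M(x,\cdot)$. If $y'$ is such a pole and $|\Delta(x,y)|>L$, then $y\ne y'$ and
\[
	|\Delta(x,y)|\le2|f(y)-f(y')|\le4\big(F_L(y)+F_L(y')\big),\qquad F_L=|f|\one_{|f|>L/4}.
\]
Averaging over $y'$, we obtain
\[
	B_L\le8\sum_x\sum_{y\ne y'}M(x,y)M(x,y')\big(F_L(y)+F_L(y')\big)=16\sum_{x,y}M(1-M)F_L(y).
\]
Lemma~\ref{lem:permutation} finishes this step, because $\|F_L\|_{L^2(\rho)}\to0$.

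\emph{Step 2. The difference $Tf(P_N)-T_\eps f(P_N)$ is negligible as $\eps\to0$.}
Up to sign, it is $\sum_{|x-y|\le\eps}M\Delta$. We have $|\Delta-2X_f|\le C_LX_f^2+|\Delta|\one_{|\Delta|>L}$. With $\Phi=X_f\one_{|s|\le\eps}$, the difference is therefore bounded by
\[
	2|S(\Phi-\bar\Phi)|+2S(|\bar\Phi|)+C_LS(\Phi^2)+B_L .
\]
For fixed $L$, the first three terms are negligible by Lemmas~\ref{lem:centered} and \ref{lem:one} and admissibility. Now use Step 1.

\emph{Step 3. Passage to the limit.}
Fix $\eps$. In \eqref{Teps}, view $\bra{P,f}$ as the contribution of the pairs containing $\infty$. By Lemma~\ref{lem:Borel}, the part of $T_\eps f(P_N)$ with $|\Delta|\le L$ converges in probability to the same part of $T_\eps f(P)$. The same holds for the integral of the absolute value over $L<|\Delta|\le L'$. Let $L'\to\infty$. For $P$, the integral of the absolute value over $|\Delta|>L$ then exceeds $\eta$ with probability at most $\limsup_N\Prob(B_L>\eta)$. Step 1 now gives absolute convergence, and $T_\eps f(P_N)\to T_\eps f(P)$ in probability. By Step 2, $T_\eps f(P)$ is Cauchy in probability as $\eps\to0$, and the limits in $N$ and $\eps$ can be interchanged.
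\end{proof}

The function $U$ is admissible. Indeed, $|U(x)|\le C+\log(1+|x|)$, and \eqref{rho} together with $\log(1+r)\le r^\gamma/\gamma$ gives
\begin{equation}\label{Holder}
	|U(y+s)-U(y)|\le C|s|^\gamma .
\end{equation}
We turn to $\log\rho$. It belongs to $L^2(\rho)$, because $\rho\log^2\rho\le C(\rho^p+\rho^{3/4})$, and $\int\rho^{3/4}<\infty$ by H\"older's inequality and \eqref{assumption}. Put
\[
	X=X_{\log\rho}=\frac{\rho(y+s)-\rho(y)}{\rho(y+s)+\rho(y)},\quad
	\phi_s(y)=\frac{(\rho(y+s)-\rho(y))^2}{\rho(y+s)+\rho(y)},\quad D(s)=\int\phi_s(y)\,dy .
\]
The function $D$ is even, and
\begin{equation}\label{ID}
	\cI(\rho)\le\int_0^1D(r)\frac{dr}r=\|X^2\|\le2\cI(\rho).
\end{equation}

\begin{lemma}\label{lem:X}
For $0<|s|\le1$,
\begin{align*}
	\bra{\rho,X(s,\cdot)^2}&\le D(s),&\bra{\rho,\bar X(s,\cdot)}&=-D(s)/2,\\
	\bra{\rho,|\bar X(s,\cdot)|}&\le D(s)/2+C|s|^\gamma,&\bra{\rho,|\bar X(s,\cdot)-\bar X(-s,\cdot)|}&\le C|s|^\gamma .
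\end{align*}
In particular, $\log\rho$ is admissible if $\cI(\rho)<\infty$.
\end{lemma}

\begin{proof}
The first claim holds because $\rho X^2\le\phi_s$. The second follows from
\begin{equation}\label{identity}
	2\rho(y)X(s,y)=\rho(y+s)-\rho(y)-\phi_s(y).
\end{equation}
Let $E$ be the $|s|$-neighborhood of $\sqrt{|s|}\,\Z$, so that $\omega(E)\le C\sqrt{|s|}$. For integrable $\psi\ge0$, summing over the cells $I$ gives
\[
	\sum_I\Big|\int_I\big(\psi(y\pm s)-\psi(y)\big)dy\Big|\le2\int_E\psi .
\]
By \eqref{rho}, this is at most $C|s|^\gamma$ for $\psi=\rho$ and for $\psi=\phi_s\le\rho+\rho(\cdot+s)$. The last two claims now follow from \eqref{identity} and $\phi_{-s}(y)=\phi_s(y-s)$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(i)}]
Both $U$ and $\log\rho$ are admissible. Hence $T_\eps V$ converges in measure under $\bD+\bQ$. Fix a finite Borel version $TV$ of the limit, and put
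\begin{equation}\label{R}
	R=\sqrt{2\pi}\,\Gamma(c+1)\exp\big(a^2/2+\sigma(\R)-TV\big).
\end{equation}
By Lemmas~\ref{lem:ratio} and \ref{lem:weights} and Proposition~\ref{prop:trace}, $R_N(P_N)\to R(P)$ in probability in both models. Let $F$ be a bounded continuous function of $P$, and let $\psi$ be continuous with compact support in $(0,\infty)$. Then we may pass to the limit in
\[
	\int F\,\psi(R_N)\,d\bD_N=\int F\,R_N\psi(R_N)\,d\bQ_N .
\]
Taking $F\ge0$ and letting $\psi\uparrow1$ afterwards gives $\bD=R\,\bQ$. Since $0<R<\infty$, the two laws are equivalent. Combining \eqref{R} with \eqref{QJ} gives \eqref{Gibbs}, and iteration gives \eqref{joint}.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}(ii)}]
By \eqref{ID}, $A=A_\eps=\int_\eps^1D(r)\,dr/r$ tends to infinity as $\eps\to0$. Consider the statistic
\[
	\Xi_\eps(P)=\iint_{\eps<|\lambda-\mu|\le1}\frac{\rho(\lambda)-\rho(\mu)}{\rho(\lambda)+\rho(\mu)}\,\frac{P(d\lambda)\,\sigma(d\mu)}{(\lambda-\mu)^2}.
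\]
Write $S_\eps(\Phi)=S(\Phi\one_{|s|>\eps})$. Then $S_\eps(X)$ equals $\Xi_\eps(P_N)$ in Model 1 and $-\Xi_\eps(P_N)$ in Model 0. We claim that in both models
\begin{equation}\label{claim}
	\limsup_{N\to\infty}\Ex\big|S_\eps(X)+cA/2\big|\le C\sqrt{A+1}.
\end{equation}
Granting this, Lemma~\ref{lem:Borel} and Fatou's lemma show that $\Xi_\eps/A_\eps$ tends in probability to $-c/2$ under $\bQ$ and to $c/2$ under $\bD$. Along a subsequence both convergences are almost sure. So $\bD$ and $\bQ$ are mutually singular, which is the assertion by \eqref{QJ}.

To prove \eqref{claim}, let $Y(s,y)=\bar X(|s|,y)$. Lemmas~\ref{lem:centered}, \ref{lem:one} and \ref{lem:X} give
\[
	\Ex S_\eps(X-\bar X)^2\le C(A+1),\qquad\Ex|S_\eps(\bar X-Y)|\le C .
\]
It remains to estimate two moments of $S_\eps(Y)$. Below, $\eps$ is fixed, and $O(t)$ denotes a quantity whose $L^1$ norm has upper limit at most $Ct$ as $N\to\infty$. The quantities to be integrated are bounded, so these estimates may be integrated over $[\eps,1]$.

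As $N\to\infty$, $g(u)\to e^{-u}$ locally uniformly on $(0,\infty)$. Hence, if $\xi$ and $1/\xi$ are moderate,
\begin{equation}\label{signs}
	g(r\xi)+g(-r\xi)=1+O(r^\gamma).
\end{equation}
For $h_*=h_1$ or $h_{12}$, this combines with \eqref{g} and Lemma~\ref{lem:moderate} to give
\[
	k_r:=\sum_\pm g\big(\pm r\,h_*(y_1\pm r)\big)=1+O(r^\gamma).
\]
We have $|Y|\le1$ and $\Ex Y(r,y_1)=-D(r)/2$. Lemma~\ref{lem:one} therefore yields
\begin{equation}\label{first}
	\Ex S_\eps(Y)=c_N\int_\eps^1\Ex[Y(r,y_1)k_r]\frac{dr}r=-cA/2+O(1).
\end{equation}

Now let $\eps<r_2\le r_1\le1$, and sum $K$ over the four choices $s_1=\pm r_1$, $s_2=\pm r_2$. By Lemma~\ref{lem:kernel} with $t=y_2$ and by \eqref{signs}, the sum is $k_{r_1}+O(r_2^\gamma)$. Here $k_{r_1}$ is formed from $h_{12}$ and is independent of $y_2$. Consequently,
\[
	\sum_{\pm,\pm}\Ex[K\,Y(r_1,y_1)Y(r_2,y_2)]=\tfrac14D(r_1)D(r_2)+O\big(r_1^\gamma D(r_2)+r_2^\gamma\big).
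\]
Also $\|Y^2\one_{|s|>\eps}\|\le C(A+1)$ by Lemma~\ref{lem:X}. Lemma~\ref{lem:two} and the symmetry of $K$ now give
\[
	\limsup_{N\to\infty}\Ex S_\eps(Y)^2\le c^2A^2/4+C(A+1).
\]
Together with \eqref{first}, this shows that $\limsup_N\Ex(S_\eps(Y)+cA/2)^2\le C(A+1)$, and \eqref{claim} follows.
\end{proof}

\section{Beta ensembles on the real line}\label{sect:beta}

\subsection{Continuous potentials}

Let $\rho=\rho_c$ be as in \eqref{equilibrium}. Then $U$ is finite and $U(x)\le C+\log(1+|x|)$. So $\rho_c$ is positive, bounded, and decays faster than any power. Thus \eqref{assumption} holds, and $V=W+\log Z_c$. Since $\tanh^2(t/2)$ is comparable to $\min(1,t^2)$, \eqref{Holder} and \eqref{ID} show that $\cI(\rho_c)<\infty$ if and only if
\begin{equation}\label{criterion}
	\int_{-1}^1\int\min\big\{1,(W(y+s)-W(y))^2\big\}\rho_c(y)\,dy\,\frac{ds}{|s|}<\infty .
\end{equation}
For this it suffices that $|W(y+s)-W(y)|$ be bounded, for $|s|\le1$, by a polynomial in $y$ times $(\log(2/|s|))^{-\alpha}$ with $\alpha>1/2$.

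\begin{example}\label{ex:rough}
Let $W(x)=x^2/2+\psi(x)$, where $\psi(x)=\sum_{j\ge1}j^{-2}\cos(2^{j^4}x)$ is bounded and continuous. The quadratic term does not affect the finiteness of \eqref{criterion}, and $\rho_c$ is bounded below on $[0,2\pi]$. By Parseval's identity,
\[
	\int_0^1\int_0^{2\pi}(\psi(y+s)-\psi(y))^2dy\,\frac{ds}s=4\pi\sum_jj^{-4}\int_0^1\sin^2(2^{j^4-1}s)\frac{ds}s .
\]
The last integral is of order $j^4$, so the series diverges. This potential therefore falls under case (ii) of Theorem~\ref{thm:main}, for every $c>0$.
\end{example}

\subsection{Polynomial potentials}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:poly}}]
Condition \eqref{criterion} holds, and $W$ is admissible because $\|X_W\|<\infty$. By \eqref{Tfinite}, $TW(P_N)$ is $\cH$ evaluated at the entries of the Jacobi matrix of $P_N$, for $N>d$. In Model 0 we have $\Ex\bra{P_N,x^{2k}}=\bra{\rho_c,x^{2k}}$ for all $k$. So every moment of $P_N$ converges in probability to that of $P$. The entries $\bx_1,\dots,\bx_d$ are continuous functions of the first $2d$ moments, as long as the support has more than $d$ points. Proposition~\ref{prop:trace} thus gives $TW=\cH$ almost surely. Since $T1=1$, equation \eqref{Gibbs} becomes
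\begin{equation}\label{Gibbs-poly}
	\Pi(dJ)=\kappa\,b_1^{2c-1}e^{-\cH(\bx_1,\dots,\bx_d)}\,d\bx_1\,\Pi(dJ^{(1)}),\qquad\kappa=2c/Z_c .
\end{equation}

Let $q$ and $\bar q$ be the densities of the first $d$ and the first $d-1$ pairs under $\Pi$, with $\bar q=1$ if $d=1$. They exist and are positive by \eqref{joint}, and \eqref{Gibbs-poly} implies \eqref{eigen}. Iterating \eqref{Gibbs-poly} and using \eqref{eigen}, we find that $(\bx_1,\dots,\bx_{m+d})$ has the density
\[
	q(\bx_1,\dots,\bx_d)\prod_{k=1}^m\frac{q(\bx_{k+1},\dots,\bx_{k+d})}{\bar q(\bx_{k+1},\dots,\bx_{k+d-1})}.
\]
So $\Pi$ is the law of the chain in the statement.

For uniqueness we need a lower bound on $\cH$. Take a Jacobi matrix of size $d+1$ and form its diagram in the sense of Kerov \cite{Kerov},
\[
	\Omega(t)=\sum_i|t-\lambda_i|-\sum_j|t-\mu_j| .
\]
By interlacing, $\Omega$ is $1$-Lipschitz, and it equals $|t-a_1|$ for large $|t|$. Hence $\varsigma(t)=(\Omega(t)-|t-a_1|)/2$ is nonnegative, $1$-Lipschitz and compactly supported. Integration by parts gives $Tf=f(a_1)+\int f''\varsigma$. The choice $f(t)=t^2$ shows that $\int\varsigma=b_1^2$, and the Lipschitz bound then implies $\varsigma\le b_1$. Choose $\delta>0$ with $W''\ge\delta$ outside a compact set, and put $C_W=\int\max(\delta-W'',0)$. We obtain
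\[
	\cH(\bx_1,\dots,\bx_d)\ge W(a_1)+\delta b_1^2-C_Wb_1 .
\]

Let $(\kappa,q)$ be any solution of \eqref{eigen}. Write $\mathbf z=(\bx_1,\dots,\bx_d)$ and $\mathbf z'=(\bx_{d+1},\dots,\bx_{2d})$. Applying the equation $d$ times gives $q(\mathbf z)=\kappa^d\int k(\mathbf z,\mathbf z')q(\mathbf z')\,d\mathbf z'$, where
\[
	0<k(\mathbf z,\mathbf z')=\prod_{j=1}^db_j^{2c-1}e^{-\cH(\bx_j,\dots,\bx_{j+d-1})}\le k_0(\mathbf z):=\prod_{j=1}^db_j^{2c-1}e^{-W(a_j)-\delta b_j^2+C_Wb_j}.
\]
The function $k_0$ is integrable. So $q/k_0$ is a bounded positive eigenfunction, with eigenvalue $\kappa^{-d}$, of the operator on $L^2(k_0\,d\mathbf z)$ with kernel $k/k_0\in(0,1]$.

By Jentzsch's theorem \cite[Theorem V.6.6]{Schaefer}, the spectral radius of a Hilbert--Schmidt operator with strictly positive kernel is an eigenvalue, with a one-dimensional eigenspace spanned by a positive function. The same holds for the adjoint. Pairing $q/k_0$ with the positive eigenfunction of the adjoint shows that $\kappa^{-d}$ is the spectral radius. Hence $\kappa$ and $q$ are unique.
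\end{proof}

\subsection{The Gaussian potential}

For $W(x)=x^2/2$ we have $d=1$ and $\cH=a_1^2/2+b_1^2$. Theorem~\ref{thm:poly} then says that the spectral measure of $H_c$ is $\DP(\rho_c,c)$, which is \cite[Theorem 1.2]{NTT}. Integrating \eqref{eigen} gives $Z_c=\sqrt{2\pi}\,\Gamma(c+1)$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:line}}]
Almost surely, $\sum1/b_k$ diverges in both directions, so $\hat H_c$ is essentially self-adjoint. Removing the site $0$ leaves two independent copies of $H_c$, with spectral measures $P_+$ and $P_-$. By the Schur complement formula, the spectral measure at $0$ satisfies \eqref{stripping} with $a=a_0$ and $\sigma=b_0^2P_++b_{-1}^2P_-$. The two summands are independent gamma processes with shape measure $c\rho_c$. So $\sigma$ is a gamma process with shape measure $2c\rho_c$. The law in question is therefore $\bQ$ for the pair $(\rho_c,2c)$.

The potential of this pair is $4cU-\log\rho_c=x^2/2+\log Z_c+2cU$. The identity $T(x^2/2)=a^2/2+\sigma(\R)$ holds for $P_N$ and passes to the limit by Proposition~\ref{prop:trace}. So \eqref{R}, with $2c$ in place of $c$, gives
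\[
	\frac{d\bQ}{d\bD}=\frac{\Gamma(c+1)}{\Gamma(2c+1)}\,e^{2c\,TU}.
\]

It remains to extend \eqref{TU} to the limit. For any probability measure $P$, the function $\log G_P$ is analytic in the upper half-plane, with imaginary part in $(-\pi,0)$. Transferred to the disc, it belongs to the Hardy space $H^2$. Hence $\log|G_P(\cdot+i0)|$ has norm at most $|\log|G_P(i)||+\pi$ in $L^2(\omega)$, and its Poisson integral is $\log|G_P(z)|$. The Poisson kernels span a dense subspace of $L^2(\omega)$. Thus weak convergence $P_N\to P$ implies weak convergence of these boundary functions in $L^2(\omega)$. Since $d\rho_c/d\omega$ is bounded, \eqref{TU} and Proposition~\ref{prop:trace} give $TU(P)=-\bra{\rho_c,\log|G_P(\cdot+i0)|}$ almost surely.
\end{proof}

\section{Concluding remarks}

Three questions are not settled here. First, we assumed that $\rho$ is positive on $\R$, so potentials with hard edges, including the Laguerre and Jacobi cases of \cite{NTT}, are not covered. Second, we proved that the Gibbs equation determines its solution only for polynomial potentials. Third, when $\cI(\rho)=\infty$, Theorem~\ref{thm:main} rules out an equation of the form \eqref{Gibbs} with any density, but it does not supply another description of the entries.

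\appendix
\section{Convergence of the finite models}

\begin{lemma}\label{lem:coupling}
Let $P$ have law $\bD$ in Model $0$ and law $\bQ$ in Model $1$. Copies of $P_N$ and $P$ can be defined on one probability space so that, almost surely, $P_N\to P$ and $\sigma_N\to\sigma$ weakly, and the mean of $P_N$ converges to that of $P$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{NTT}: if the empirical distribution of $N$ points tends to $\rho$ in probability, and the points are given independent symmetric Dirichlet weights with parameter $c/N$, then the resulting measure tends to $\DP(\rho,c)$ in distribution. This applies to $P_N$ in Model 0. There $\tau(\R)\sim\Gam(c)$ is independent of $P_N$, so $\tau$ converges in distribution to the gamma process with shape measure $c\rho$.

Deleting one atom does not change this limit, since its weight tends to $0$ in probability. In Model 1, the claim therefore follows from Skorokhod's representation theorem and \eqref{stripping}.

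In Model 0 we also have, uniformly in $N$,
\[
	\Ex\Big(\int_{|y|>R}y^2\,d\tau\Big)^{1/2}\le N\,\Ex u_1^{1/2}\int_{|y|>R}|y|\rho(y)\,dy\longrightarrow0\quad\text{as }R\to\infty .
\]
So $(P_N,\bra{P_N,x^2})$ converges in distribution to $(P,\bra{P,x^2})$. In a Skorokhod representation, the means and the variances $\sigma_N(\R)$ converge. By \eqref{stripping}, $G_{\sigma_N}\to G_\sigma$ off the real line, and hence $\sigma_N\to\sigma$ weakly.
\end{proof}

\begin{lemma}\label{lem:Borel}
In this coupling, for bounded Borel functions $\Psi$ on $\R^2$ and $\psi$ on $\R$,
\[
	\bra{P_N\otimes\sigma_N,\Psi}\to\bra{P\otimes\sigma,\Psi},\qquad\bra{P_N,\psi}\to\bra{P,\psi}\qquad\text{in probability}.
\]
\end{lemma}

\begin{proof}
The measure $P_N\otimes\sigma_N$ gives the mass $(x-y)^2M(x,y)$ to each finite pair. By Lemma~\ref{lem:one}, its mean is dominated by the locally finite measure
\[
	\nu=C|\lambda-\mu|\big(\rho(\lambda)+\rho(\mu)\big)\,d\lambda\,d\mu .
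\]
Fatou's lemma on open sets and outer regularity give the same bound for the mean of $P\otimes\sigma$.

Almost surely, $P_N\otimes\sigma_N\to P\otimes\sigma$ weakly. So, with high probability, all these measures have small mass outside a large square. Choose a continuous function with the same bound as $\Psi$ which is close to $\Psi$ in $L^1(\nu)$ on that square. The convergence holds for this function, and the error on the square is small in expectation, uniformly in $N$ and in the limit. This proves the first claim. For the second, take $\Psi(\lambda,\mu)=\psi(\lambda)$ and divide by $\sigma_N(\R)\to\sigma(\R)>0$.
\end{proof}

\end{document}
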